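\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\sE}{\mathsf E}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sM}{\mathsf M}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Stable breathers on a star graph]{Asymptotically stable breathers and failure of soliton resolution for the cubic NLS equation on a star graph}
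\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing cubic Schr\"odinger equation on a star graph with $N\ge2$ edges, coupled by a repulsive vertex condition $\Psi'(0)=\Lambda\Psi(0)$. The class considered includes $\psi_j'(0)=\alpha_1\psi_j(0)+\alpha_2\sum_i\psi_i(0)$ for all $\alpha_1,\alpha_2>0$. We prove that the equation has two-frequency breathers which are orbitally and asymptotically stable under arbitrary small perturbations in the energy space. Consequently there is an open set of initial data whose solutions approach neither zero nor a standing wave near the vertex, and soliton resolution fails even in its generic form. No spectral assumption is made. The stability is caused by the radiation emitted at the vertex, which synchronizes the oscillations on the different edges.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the states that a nonlinear Schr\"odinger (NLS) field can leave permanently at the junction of a network. For a star graph with an attractive $\delta$ vertex, Adami, Cacciapuoti, Finco and Noja \cite{ACFN} determined the standing waves and proved the orbital stability of the ground state. They pointed to the large time behavior on networks, and to asymptotic stability in particular, as a problem for the future; see also \cite{No}. The expected answer is given by the soliton resolution conjecture \cite{So,Ta}. Apart from integrable equations and exceptional data, a solution should approach zero or a standing wave near the vertex, while the rest of it travels to infinity. We show that, for the cubic equation and a natural class of vertices, this is false on an open set of the energy space.

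The cubic NLS on a star graph models junctions of Kerr waveguides and of elongated Bose--Einstein condensates. On the free line it has breathers, that is, localized solutions whose modulus oscillates periodically in time \cite{SY}. They are usually regarded as an accident of integrability. Once the equation is perturbed, the harmonics of the oscillation resonate with the continuous spectrum, and the resulting radiation is expected to stop the oscillation \cite{Si,BMW,De,SW}. A symmetric junction may admit breathers which are identical on all edges, but one expects an asymmetric perturbation to destroy them in the same way. In the situation studied here the radiation removes the asymmetry, and the oscillation survives.

Let us define the model. The graph $\GG$ consists of $N\ge2$ half-lines with a common origin. A function on $\GG$ is a vector $\Psi=(\psi_1,\dots,\psi_N)$ of functions on $\R^+$. We set $L^r(\GG)=\bigoplus_jL^r(\R^+)$ and $H^k(\GG)=\bigoplus_jH^k(\R^+)$, and write $\|\cdot\|$ for the $L^2$ norm in space. Given a real symmetric $N\times N$ matrix $\Lambda$, let $H$ be the selfadjoint operator
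\[
H\Psi=-\Psi'',\qquad \mathcal D(H)=\{\Psi\in H^2(\GG):\ \Psi'(0)=\Lambda\Psi(0)\}.
\]
Its form domain is $H^1(\GG)$. The equation is
\begin{equation}\label{nls}
i\frac{d}{dt}\Psi_t=H\Psi_t-2|\Psi_t|^2\Psi_t,
\end{equation}
where the nonlinearity acts componentwise and the factor $2$ is a normalization. The mass $\|\Psi\|^2$ and the energy
\[
E[\Psi]=\|\Psi'\|^2+\overline{\Psi(0)}\cdot\Lambda\Psi(0)-\|\Psi\|_{L^4}^4
\]
are conserved. We make the following assumption on the vertex.

\medskip
\noindent{\bf (V)} {\it $\Lambda$ is positive definite, and its largest eigenvalue $\ga$ is simple, with eigenvector $(1,\dots,1)$.}
\medskip

The main example is the permutation invariant vertex (see \cite{ET})
\[
\psi_j'(0)=\alpha_1\psi_j(0)+\alpha_2\sum_{i=1}^N\psi_i(0),\qquad \alpha_1,\alpha_2>0,
\]
for which $\ga=\alpha_1+N\alpha_2$. The coupling need not be weak. An eigenvector with entries $\pm1$ is reduced to $(1,\dots,1)$ by changing the sign of some $\psi_j$. Hence for $N=2$ our results apply to the line with any reflection symmetric point interaction given by a positive definite, non-diagonal $\Lambda$.

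The breathers are explicit. For $\ka=(\ka_1,\ka_2)$ with $\ka_1>\ka_2>\ga$, put
\[
\ka^2=(\ka_1^2,\ka_2^2),\qquad \Delta=\ka_1^2-\ka_2^2,\qquad \mu_l=\sqrt{\ka_l^2-\ga^2},\qquad \tanh x_l=\ga/\ka_l .
\]
For $\theta\in\R^2$ and $l=1,2$ let
\begin{equation}\label{as}
a_l(x)=\ka_l\tanh(\ka_lx+x_l),\qquad s_l(x)=\ka_le^{i\theta_l}\sech(\ka_lx+x_l),
\end{equation}
and define
\begin{equation}\label{breather}
b_{\ka,\theta}=\frac{\Delta\,(s_1-s_2)}{(a_1-a_2)^2+|s_1-s_2|^2},\qquad B_{\ka,\theta}=(b_{\ka,\theta},\dots,b_{\ka,\theta}).
\end{equation}
Then $t\mapsto B_{\ka,\theta+\ka^2t}$ solves \eqref{nls}, so that $\TT_\ka=\{B_{\ka,\theta}:\theta\in\R^2\}$ is an invariant two-dimensional torus. At the vertex,
\begin{equation}\label{trace}
|b_{\ka,\theta}(0)|=\frac{\Delta}{|\mu_1-\mu_2e^{i(\theta_1-\theta_2)}|}
\end{equation}
oscillates between $\mu_1-\mu_2$ and $\mu_1+\mu_2$. Our main result says that these tori are stable when the two frequencies are large and their ratio is slightly above $2$.

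\begin{teo}[Orbital and asymptotic stability of breathers]\label{main}
Let $N\ge2$ and assume {\rm(V)}. There exists $\la_0>0$, and for every $\la\in(0,\la_0)$ there exists $\Delta_0$, such that the following holds whenever
\[
\ka_1^2=(2-\la)\Delta,\qquad \ka_2^2=(1-\la)\Delta,\qquad \Delta\ge\Delta_0 .
\]
There are $\ve_0,C>0$ such that, if $\Psi_0\in H^1(\GG)$ and $\ve=\dist_{H^1}(\Psi_0,\TT_\ka)<\ve_0$, then for some $\theta\in C^1(\R,\R^2)$ the solution of \eqref{nls} satisfies
\begin{equation}\label{orb}
\|\Psi_t-B_{\ka,\theta(t)}\|\le C\ve,\qquad \|\Psi_t-B_{\ka,\theta(t)}\|_{H^1}\le C\sqrt\ve,\qquad t\in\R .
\end{equation}
Moreover there are $\ka^\pm$ with $|\ka^\pm-\ka|\le C\ve$ such that, as $t\to\pm\infty$, one has $\dot\theta(t)\to(\ka^\pm)^2$ and
\begin{equation}\label{asym}
\Psi_t-B_{\ka^\pm,\theta(t)}\to0\quad\text{uniformly on bounded subsets of }\GG .
\end{equation}
\end{teo}

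\begin{teo}[Failure of soliton resolution on an open set]\label{fail}
Let $N\ge2$ and assume {\rm(V)}. There is a nonempty open set of initial data in $H^1(\GG)$ for which, on every edge,
\[
\limsup_{t\to+\infty}|\psi_j(0,t)|>5\liminf_{t\to+\infty}|\psi_j(0,t)|>0 .
\]
For these data there is no sequence $t_n\to+\infty$ along which the solutions $t\mapsto\Psi_{t_n+t}$ converge, locally in space and time, to zero or to a standing wave.
\end{teo}

Let us compare with what is known. If all the components are equal, \eqref{nls} reduces to the half-line problem with the Robin condition $u_x(0)=\ga u(0)$, which is integrable. Its breathers, including \eqref{breather}, are known \cite{BB}, and its long time behavior for decaying data has been obtained by inverse scattering \cite{DP,LL}. The persistence of these breathers under a prescribed decaying boundary forcing is studied in the recent preprints \cite{ACK,NI}. Stability of breathers is also known for other integrable equations \cite{AM} and on lattices, where the continuous spectrum is bounded \cite{Ba}. For data without symmetry no integrable structure is known for \eqref{nls}, and we shall see in Remark \ref{destroy} that the coupling does destroy all the asymmetric breathers near $\TT_\ka$. The asymptotic stability results available for non-integrable point interactions, such as \cite{CM,MMS}, concern standing waves. Recent counterexamples to soliton resolution for other equations, such as \cite{CHS}, are specially constructed solutions, whereas Theorem \ref{fail} holds on an open set.

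A breather is not a critical point of the action, so the variational method of \cite{ACFN} does not apply. Our strategy is to use the integrability of the equation inside each edge to reduce the problem to a system at the vertex.

In Section \ref{s2} we remove the breather from each edge by two Darboux transformations, in the spirit of \cite{MP}. What remains is a small solution of NLS on the half-line, together with two actions and two angles.

In Section \ref{s3} we prove that the boundary values of a small $H^1$ solution obey the linear outgoing radiation condition, up to an error which is small in $L^2$ over arbitrarily long times. No spatial decay is assumed, and the solution may contain small solitons. The proof combines the global relation of \cite{FIS}, conserved densities of the kind used in \cite{HKV}, and the virial argument of \cite{KMM}.

In Section \ref{s4} we study the linearized system at the vertex. The phase differences between the edges have two slow modes of oscillation, both of negative energy. The choice of $\ka$ places the harmonic $2\ka_2^2-\ka_1^2=-\la\Delta$ just inside the continuous spectrum, where the rate of emission decreases with the energy. Emission then feeds energy into the slow modes and, because their energy is negative, damps them. We compute this damping explicitly.

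Theorems \ref{main} and \ref{fail} are proved in Section \ref{s5}. Appendix \ref{app} contains the elementary integrals used in Section \ref{s4}.

We finish with what is left open. The $\delta$, $\delta'$ and Kirchhoff vertices do not satisfy (V). Formula \eqref{breather} with $\ga=\alpha/N$ gives breathers for the $\delta$ vertex of strength $\alpha$, but we make no claim about their stability. We do not describe the part of the solution that leaves the vertex. It would also be interesting to know whether there are stable tori of higher dimension, and how long the breathers live when the condition on the eigenvector in (V) is slightly violated.

\section{Well-posedness and Darboux coordinates}\label{s2}

For every $\Psi_0\in H^1(\GG)$, equation \eqref{nls} has a unique solution in $C(\R,H^1(\GG))$. It depends continuously on $\Psi_0$, conserves mass and energy, and is bounded in $H^1$. If $\Psi_0\in\mathcal D(H)$, the solution belongs to $C(\R,H^2)\cap C^1(\R,L^2)$. These facts hold also for $N=1$. They are standard; see \cite{Caz,GI} and the argument of \cite[Section 2]{ACFN}.

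In the rest of this section we work on one edge, with the equation
\begin{equation}\label{half}
iu_t+u_{xx}+2|u|^2u=0,\qquad x>0,
\end{equation}
and with no boundary condition. A solution is called \emph{regular} if it belongs to $C_tH^2\cap C^1_tL^2$. Equation \eqref{half} is the compatibility condition of the Lax system
\begin{equation}\label{lax}
Y_x=\begin{pmatrix}z/2&-u\\ \bar u&-z/2\end{pmatrix}Y,\qquad
Y_t=i\begin{pmatrix}z^2/2+|u|^2&-zu-u_x\\ z\bar u-\bar u_x&-z^2/2-|u|^2\end{pmatrix}Y .
\end{equation}
The ratio $m=Y_1/Y_2$ satisfies
\begin{align}
m_x&=zm-u-\bar um^2,\label{ricx}\\
m_t&=i\big[(z^2+2|u|^2)m-(zu+u_x)-(z\bar u-\bar u_x)m^2\big].\label{rict}
\end{align}

\begin{lem}[Weyl function]\label{weyl}
Let $\|u\|^2<\frac14\Re z$. The equation
\[
m(x)=\int_x^\infty e^{-z(y-x)}(u+\bar um^2)(y)\,dy
\]
has a unique solution with $\|m\|_\infty\le\frac12$. It is holomorphic in $z$, smooth in $u\in L^2$, and $\|m\|_\infty\le\|u\|/\sqrt{\Re z}$. The functional $\ell(z)=\int_0^\infty\bar um\,dx$ satisfies
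\begin{equation}\label{ellb}
|\ell(z)|\le2\|u\|^2/\Re z,\qquad \Re\ell(z)\ge0 .
\end{equation}
If $u$ is a regular solution of \eqref{half}, then \eqref{rict} holds and
\begin{equation}\label{elldot}
\dot\ell=i\big[|u|^2-(z\bar u-\bar u_x)m\big]_{x=0}.
\end{equation}
\end{lem}

\begin{proof}
The integral operator is a contraction on the indicated ball of $L^\infty$, and Young's inequality gives $\|m\|\le2\|u\|/\Re z$. Integrating $\partial_x\log(1+|m|^2)$ with the help of \eqref{ricx}, we find
\[
\Re\ell=\tfrac12\log(1+|m(0)|^2)+\Re z\int_0^\infty\frac{|m|^2}{1+|m|^2}\,dx\ge0 .
\]
For a regular solution, the difference $r$ between the two sides of \eqref{rict} belongs to $L^2$ and solves $r_x=(z-2\bar um)r$. Hence $r=0$. Finally, \eqref{ricx} and \eqref{rict} give $(\bar um)_t=i\partial_x[(z\bar u-\bar u_x)m-|u|^2]$, which implies \eqref{elldot}.
\end{proof}

For an arbitrary $u\in L^2(\R^+)$ we apply the lemma on $[R,\infty)$, with $R$ large, and continue the line $\C(m,1)$ to $[0,R]$ by the linear equation \eqref{lax}. We call the result the \emph{Weyl line} of $u$ at $z$.

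We now recall the Darboux transformation \cite{MS,TU}. For $k>0$ and $Y\in\C^2\setminus\{0\}$ define
\[
S(Y,k)=(a,s)=\frac{k}{|Y|^2}\big(|Y_2|^2-|Y_1|^2,\ 2Y_1\bar Y_2\big)\in\R\times\C,\qquad
\hat S=\begin{pmatrix}-a&s\\ \bar s&a\end{pmatrix}.
\]
Then $|S|=k$ and $\hat SY=kY$. Let $v$ solve \eqref{half}, and let $Y$ solve the Lax system of $v$ at $z=-k$. Then $u=v+s$ solves \eqref{half}, and the matrix $z+\hat S$ maps solutions of the Lax system of $v$ to solutions of that of $u$. We say that $S$ is a \emph{field over $v$}. Equations \eqref{ricx} and \eqref{rict} read
\begin{align}
a_x&=|s|^2+2\Re(\bar sv),& s_x&=-a(s+2v),\label{Sx}\\
a_t&=-2\Im\big(\bar s(v_x-av)\big),& s_t&=i\big(k^2+2|v|^2+2\Re(\bar sv)\big)s-2ia(v_x-av).\label{St}
\end{align}
Conversely, if $u$ solves \eqref{half} and $Y$ solves its Lax system at $z=k$, then $v=u-s$ solves \eqref{half} and $S(Y,k)$ is a field over $v$. The statements about the $x$-equation hold at fixed time for $L^2$ potentials.

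Given $u\in L^2(\R^+)$ and $\ka_1>\ka_2>\ga$, we apply the converse twice. Let $\tilde S_1$ be built from the Weyl line of $u$ at $\ka_1$, and $S_2$ from the Weyl line of $u-\tilde s_1$ at $\ka_2$. Put
\[
v=u-\tilde s_1-s_2 .
\]
Then $S_2$ is a field over $v$, and $\tilde S_1=S(\tilde Y,\ka_1)$ is a field over $v+s_2$. With $Y=(\hat S_2-\ka_1)^{-1}\tilde Y$ we get a second field $S_1=S(Y,\ka_1)$ over $v$. We have $\tilde Y=(\hat S_2-\hat S_1)Y$, and $\hat S_2-\hat S_1$ is a multiple of a unitary matrix. Therefore the matrix of $\tilde S_1$ is the conjugate of $\hat S_1$ by $\hat S_2-\hat S_1$. Since $\hat S\hat S'+\hat S'\hat S=2S\cdot S'$, this is Bianchi's formula
\begin{equation}\label{bianchi}
\tilde S_1+S_2=\chi\,(S_1-S_2),\qquad u=v+\chi\,(s_1-s_2),\qquad \chi=\frac{\Delta}{|S_1-S_2|^2}.
\end{equation}

The functions \eqref{as}, with $\theta$ replaced by $\theta+\ka^2t$, are fields over $v=0$. Hence $b_{\ka,\theta+\ka^2t}$ solves \eqref{half}. The corresponding $\tilde S_1$ and $S_2$ tend to $(\ka_1,0)$ and $(\ka_2,0)$ as $x\to\infty$, so they come from Weyl lines. Thus the construction applied to $u=b_{\ka,\theta}$ returns $v=0$ and \eqref{as}.

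For $u$ close in $L^2$ to a breather we define, at $x=0$,
\[
\theta_l=\arg s_l,\qquad \sigma_l=a_l-\ga,
\]
and we introduce the actions
\begin{equation}\label{Idef}
I_1=\chi\big(\sigma_2-\chi(\sigma_1-\sigma_2)\big),\qquad I_2=-\chi\big(\sigma_1-\chi(\sigma_1-\sigma_2)\big).
\end{equation}
Equivalently,
\begin{equation}\label{Iinv}
\sigma_1=-\chi^{-1}I_2-I_1-I_2,\qquad \sigma_2=\chi^{-1}I_1-I_1-I_2 .
\end{equation}
We call $(v,I,\theta)$ the \emph{coordinates} of $u$ relative to $\ka$. By Lemma \ref{weyl} and \eqref{Sx}, they depend smoothly on $(u,\ka)$ when $u$ and $v$ are both measured in $L^2$, in $H^1$ or in $H^2$.

In the other direction, $y_l=s_l/(\ka_l+a_l)$ solves $y_l'=-\ka_ly_l-v-\bar vy_l^2$. Integrating this equation from $x=0$ and using \eqref{bianchi}, we get, for $\|v\|$ and $|I|$ small,
\begin{equation}\label{inverse}
\|u-b_{\ka,\theta}\|_{L^2(0,R)}\le C\big(\|v\|_{L^2(0,R)}+|I|\big),\qquad 0<R\le\infty .
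\end{equation}

The equations at $x=0$ involve the following functions of $\theta$:
\begin{equation}\label{Qdef}
\begin{gathered}
e_l=\mu_le^{i\theta_l},\qquad d=e_1-e_2,\qquad Q=b_{\ka,\theta}(0)=\Delta/\bar d,\\
Q_1=\partial_{\theta_1}Q=i\Delta\bar e_1/\bar d^{\,2},\qquad Q_2=\partial_{\theta_2}Q=-i\Delta\bar e_2/\bar d^{\,2}.
\end{gathered}
\end{equation}
We also define $J_l(\theta)$ by
\begin{equation}\label{Jdef}
I_1J_1+I_2J_2=-i\ga\big(\sigma_1\mu_1^{-2}Q_1+\sigma_2\mu_2^{-2}Q_2\big),
\end{equation}
where $\sigma$ is given by \eqref{Iinv} with $\chi=\Delta/|d|^2$. For $y\in\R^2$ we write
\[
\sE y=\sum_ly_le_l,\qquad \sQ y=\sum_ly_lQ_l,\qquad \sJ y=\sum_ly_lJ_l .
\]
The real transposes are $\sE^tf=(\Re\bar e_lf)_l$ and $\sQ^tf=(\Re\bar Q_lf)_l$. We put $\mu=\diag(\mu_1,\mu_2)$.

\begin{prop}[Equations at the vertex]\label{vertex}
Let $u$ be a regular solution of \eqref{half}, with coordinates $(v,I,\theta)$ relative to a fixed $\ka$. Put
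\[
q=v(0),\qquad h=v_x(0)-\ga v(0),\qquad g=u_x(0)-\ga u(0).
\]
As long as $X=|I|+|q|+|g|$ is small,
\begin{align}
u(0)&=Q+q+\sJ I+O(|I|^2),\label{v1}\\
h&=g-\sE I+O(X^2),\label{v2}\\
\dot I&=2\sQ^tg+O(X^2),\label{v3}\\
\dot\theta&=\ka^2+2\sE^tq-2\ga\mu^{-2}\sE^th+O(X^2).\label{v4}
\end{align}
The remainders are smooth functions of $(I,\theta,q,g,\ka)$.
\end{prop}

\begin{proof}
At $x=0$ we have $s_l=e_l(1-\ga\sigma_l/\mu_l^2)+O(|I|^2)$ and $\chi(s_1-s_2)=\Delta/(\bar s_1-\bar s_2)+O(|I|^2)$. This gives \eqref{v1}.

Write $(M,w)=\tilde S_1+S_2$, so that $u=v+w$. Applying \eqref{Sx} to $S_2$ over $v$ and to $\tilde S_1$ over $v+s_2$, we obtain $w_x=a_2w-M(w+s_2+2v)$. By \eqref{bianchi} and \eqref{Idef}, at $x=0$ this is the identity
\begin{equation}\label{exact}
g=h+I_1s_1+I_2s_2+2(I_1+I_2)q ,
\end{equation}
which implies \eqref{v2}. Equation \eqref{v4} is the imaginary part of $s_t/s$ in \eqref{St}.

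It remains to prove \eqref{v3}. Let $\varpi=\Im(\bar e_2e_1)$. By \eqref{St} and \eqref{v2}, up to $O(X^2)$,
\[
\dot\sigma_1=-2\Im(\bar e_1g)-2\varpi I_2,\qquad \dot\sigma_2=-2\Im(\bar e_2g)+2\varpi I_1 .
\]
On the other hand $\frac d{dt}\chi^{-1}=2\varpi+O(X)$. When we differentiate \eqref{Iinv}, the terms containing $\varpi$ cancel. Hence, up to $O(X^2)$, $\dot I$ is given by \eqref{Idef} with $\sigma_l$ replaced by $-2\Im(\bar e_lg)$ and with $\chi=\Delta/|d|^2$. For this value of $\chi$,
\[
\chi(\bar e_2-\chi\bar d)=-\Delta e_1/d^2,\qquad \chi(\bar e_1-\chi\bar d)=-\Delta e_2/d^2 .
\]
So the leading terms of $\dot I_1$ and $\dot I_2$ are $2\Delta\Im(e_1g/d^2)$ and $-2\Delta\Im(e_2g/d^2)$. By \eqref{Qdef} this is \eqref{v3}.
\end{proof}

With $v=0$ and $I=0$, identity \eqref{exact} gives $b_{\ka,\theta}'(0)=\ga b_{\ka,\theta}(0)$. By (V), $B_{\ka,\theta+\ka^2t}$ is therefore a solution of \eqref{nls}, as stated in the introduction.

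\begin{lem}[Modulation]\label{modul}
Let $\ka^0_1>\ka_2^0>\ga$. For $\Psi$ in an $L^2$ neighborhood of $\TT_{\ka^0}$ there is a unique $\ka(\Psi)$ near $\ka^0$ such that $\sum_jI(\psi_j,\ka(\Psi))=0$. It depends smoothly on $\Psi$.
\end{lem}

\begin{proof}
By the implicit function theorem and the compactness of $\TT_{\ka^0}$, it suffices to show that $\partial_\ka I$ is invertible at $(b_{\ka^0,\theta^0},\ka^0)$. Since $I(b_{\ka,\theta},\ka)\equiv0$, we may instead differentiate $I(b_{\ka,\theta^0},\ka^0)$ in $\ka$.

Let $\ka=\ka^0+\epsilon k$, and take the coordinates of $b_{\ka,\theta^0+\ka^2t}$ relative to $\ka^0$. Denote by $(v^\sharp,I^\sharp,\theta^\sharp)$ their derivatives in $\epsilon$ at $0$. Suppose that $I^\sharp(0)=0$. Since $g=0$, equations \eqref{v3} and \eqref{v2} give $I^\sharp\equiv0$ and $v^\sharp_x(0)=\ga v^\sharp(0)$. Moreover $iv^\sharp_t+v^\sharp_{xx}=0$.

The orbit of $v^\sharp$ is precompact in $L^2$. Indeed $v(b_{\ka^0,\theta},\ka^0)=0$ for all $\theta$, so $v^\sharp(t)$ is a continuous function of the angles $\theta^0+(\ka^0)^2t$. The Robin Laplacian with $\ga>0$ has no eigenvalues, hence $v^\sharp=0$. By \eqref{v4}, $\theta^\sharp$ is then constant. But $\theta^\sharp_l=2\ka^0_lk_lt+O(1)$, so $k=0$.
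\end{proof}

\section{The radiation condition for small solutions}\label{s3}

In this section $\ga>0$ is fixed, and $v$ is a regular solution on $[0,T]$ of
\begin{equation}\label{forced}
iv_t+v_{xx}+2|v|^2v=f,\quad x>0,\qquad\text{with}\quad \sup_t\|v(t)\|_{H^1}\le\delta .
\end{equation}
We write $q=v(0,\cdot)$, $p=v_x(0,\cdot)$, $h=p-\ga q$ and
\[
\ve_v=\|v(\cdot,0)\|+\|f\|_{L^1_tL^2_x}.
\]
The symbol $\|\cdot\|_2$ denotes the $L^2$ norm in time. All constants are independent of $T$.

For the linear equation with $\ve_v=0$ one has $q=\KK h$, where $\KK$ is the causal convolution with Laplace symbol
\begin{equation}\label{K}
-\frac1{\ga+\sqrt{-i\zeta}},\qquad \Re\zeta>0,\quad \Re\sqrt{-i\zeta}>0 .
\end{equation}
The kernel of $\KK$ belongs to $L^1(\R^+)$. Indeed, \eqref{K} equals $-e^{i\pi/4}\int_0^\infty\exp(-y\ga e^{i\pi/4})\,e^{-y\sqrt\zeta}dy$, and $e^{-y\sqrt\zeta}$ is the Laplace transform of a probability density.

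\begin{lem}[Mass and virial estimates]\label{virial}
If $\delta$ is small, then
\begin{gather}
\sup_t\|v(t)\|\le C(\ve_v+\|q\|_2+\|h\|_2),\label{mass}\\
\int_0^T\Big(\|(e^{-\ga x/2}v)_x\|^2+|q|^2\Big)dt\le C\big(\delta^2+\|h\|_2^2+\ve_v^2\big).\label{vir}
\end{gather}
\end{lem}

\begin{proof}
The first estimate follows from $\frac d{dt}\|v\|^2=2\Im(\bar qh)+2\Im\int\bar vf$. For the second, let $w=e^{-\ga x/2}v$. The local conservation law for the momentum gives
\begin{multline*}
\frac d{dt}\int_0^\infty\frac{1-e^{-\ga x}}\ga\Im(\bar vv_x)\,dx\\
=2\|w_x\|^2+\frac\ga2|q|^2+\Re(\bar qh)-\int_0^\infty e^{\ga x}|w|^4dx+O(\delta\|f\|).
\end{multline*}
Call $\mathcal N$ the quartic integral. As in \cite{KMM}, an integration by parts yields
\[
\mathcal N\le\frac4\ga\int e^{\ga x}|w|^3|w_x|\le\frac4\ga\|v\|_\infty\,\mathcal N^{1/2}\|w_x\| .
\]
Hence $\mathcal N\le\|w_x\|^2$ for small $\delta$, and \eqref{vir} follows by integrating in time.
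\end{proof}

\begin{prop}[Radiation condition]\label{rad}
For every $\eta>0$ there are $\delta>0$ and $C_\eta$ such that every regular solution of \eqref{forced} satisfies
\[
\|q-\KK h\|_{L^2(0,T)}\le\eta\|h\|_{L^2(0,T)}+C_\eta\ve_v .
\]
\end{prop}

\begin{proof}
We continue $v$ for $t>T$ as the $H^1$ solution with $f=0$ and $h=0$. By the conservation laws, its $H^1$ norm stays below $C\delta$. The integrated forms of \eqref{rict} at $x=0$, of \eqref{elldot}, and of the identities in Lemma \ref{virial} extend to $t>T$ by approximation with regular solutions. In particular $q,p\in L^2(0,\infty)$. From now on time norms are taken on $(0,\infty)$, and $X=\|q\|_2+\|p\|_2$.

Suppose that the statement fails for some $\eta$. Then there is a sequence of solutions, whose index we omit, along which
\begin{equation}\label{contra}
\delta\to0,\qquad \ve_v=o(X),\qquad 0<X\le C\|q-\KK h\|_2 .
\end{equation}
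By \eqref{mass}, $\sup_t\|v\|\le CX$.

Let $\hat q(\tau),\hat p(\tau)$ be the unitary Fourier transforms of $q,p$, extended by zero to $t<0$. Put $\varkappa(\tau)=\sqrt\tau$ for $\tau\ge0$, and $\varkappa(-k^2)=-ik$ for $k>0$. The Fourier transform of $q-\KK h$ is $(\hat p+\varkappa\hat q)/(\ga+\varkappa)$. We shall contradict \eqref{contra} by proving that
\begin{equation}\label{goal}
\int_\R\frac{|\hat p+\varkappa\hat q|^2}{|\ga+\varkappa|^2}\,d\tau=o(X^2).
\end{equation}

Let $z$ range in a compact subset of $\{\Re z>0\}$. Far enough along the sequence, Lemma \ref{weyl} applies to $v(t)$ for all $t$. The differentials of $m(0)$ and $\ell$ with respect to $v\in L^2$ are $O(1)$ and $O(\|v\|)$ respectively. Writing $m(z,t)$ for the value at $x=0$, we get
\begin{align}
\dot m&=iz^2m-i(zq+p)+r_1+r_2,\label{mdot}\\
\dot\ell&=i|q|^2-i(z\bar q-\bar p)m+r_3,\label{ldot}
\end{align}
where $r_1,r_2$ are holomorphic in $z$ and
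\[
|r_1|\le C\delta^2(|q|+|p|),\qquad |r_2|\le C\|f\|,\qquad |r_3|\le C\|v\|\,\|f\| .
\]
Thus $|m(z,0)|+\|r_1\|_2+\|r_2\|_{L^1}=o(X)$ and $|\ell(z,0)|+\|r_3\|_{L^1}=o(X^2)$.

\smallskip\noindent{\it Step 1: positive frequencies.}
Let $J\subset(0,\infty)$ be a compact interval. Since $m$ is bounded, we can take the Laplace transform of \eqref{mdot}, denoted by a tilde, at $\zeta=\epsilon+i\tau$ with $\epsilon>0$ small and $\tau\in J$. At $z=\sqrt{-i\zeta}$ the terms containing $\tilde m$ cancel, and we are left with
\[
i(z\tilde q+\tilde p)=m(z,0)+\tilde r_1(z,\zeta)+\tilde r_2(z,\zeta).
\]
Express the dependence of the right-hand side on $z$ by Cauchy's formula, on a fixed contour around $\sqrt J$ in the right half-plane. By Plancherel's theorem, its norm in $L^2(J,d\tau)$ is $o(X)$, uniformly in $\epsilon$. Letting $\epsilon\to0$ gives
\begin{equation}\label{step1}
\|\hat p+\varkappa\hat q\|_{L^2(J)}=o(X).
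\end{equation}

\smallskip\noindent{\it Step 2: high frequencies.}
Fix $z$ with $\Re z>0$ and $\Im z\ne0$. Then $\Re(iz^2)\neq0$. The bounded solution $m$ of \eqref{mdot} is therefore in $L^2(0,\infty)$, and
\[
\hat m=\frac{z\hat q+\hat p}{z^2-\tau}+o(X)\quad\text{in }L^2(d\tau).
\]
Integrating \eqref{ldot}, we obtain
\begin{equation}\label{sum}
\ell(z,\infty)=i\int_\R\frac{F(z,\tau)}{z^2-\tau}\,d\tau+o(X^2),\qquad F=|\hat p|^2-\tau|\hat q|^2-2iz\Im(\overline{\hat q}\,\hat p).
\end{equation}
Choose $z=Re^{i\pi/4}$ with $R\ge1$, and take imaginary parts. We have $\Re\frac{-\tau}{z^2-\tau}=\frac{\tau^2}{\tau^2+R^4}$, and $|\ell|\le CX^2/R$ by \eqref{ellb}. It follows that
\begin{equation}\label{tight}
\limsup X^{-2}\int_{|\tau|>R^2}|\hat q|^2d\tau\le C/R .
\end{equation}

\smallskip\noindent{\it Step 3: negative frequencies and the threshold.}
Along a subsequence, the matrix-valued measures $X^{-2}(\hat q,\hat p)^*(\hat q,\hat p)\,d\tau$ converge vaguely to a finite nonnegative measure. We write $[\![\,\cdot\,]\!]$ for the resulting limit of a quadratic expression in $\hat q,\hat p$. By \eqref{tight} we can pass to the limit in \eqref{sum}. In view of \eqref{ellb}, the function
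\[
L(z)=i\int_\R\frac{[\![F]\!](d\tau)}{z^2-\tau}\qquad\text{satisfies}\qquad \Re L(z)\ge0,\quad |L(z)|\le C/\Re z .
\]

Let $z=re^{i\pi/4}$ and $r\to0$. Then $z^2L(z)\to0$, whereas by dominated convergence $z^2L(z)\to i[\![|\hat p|^2]\!](\{0\})$. Hence $[\![|\hat p+\varkappa\hat q|^2]\!]$ has no atom at $0$.

For $\tau=-k^2$ with $k>0$ we have
\begin{equation}\label{inout}
\frac{iF}{z^2-\tau}=\frac{|\hat p+ik\hat q|^2}{2k(z-ik)}-\frac{|\hat p-ik\hat q|^2}{2k(z+ik)} .
\end{equation}
Integrate $\Re L(r-ik_0)\ge0$ over $k_0\in[k_1,k_2]\subset(0,\infty)$, and let $r\to0$. For imaginary $z$ the integrand of $L$ is imaginary away from its singularity. Hence only the last term of \eqref{inout}, with $k\in[k_1/2,2k_2]$, contributes in the limit. Its real part is a negative multiple of the Poisson kernel. We conclude that
\[
\int_{k_1\le k\le k_2}\frac{[\![|\hat p-ik\hat q|^2]\!]}{2k}\le0 .
\]
So $[\![|\hat p+\varkappa\hat q|^2]\!]$ vanishes on $(-\infty,0)$. By \eqref{step1} it vanishes on $(0,\infty)$ too.

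The part of \eqref{goal} with $|\tau|\le R^2$ is therefore $o(X^2)$ for every $R$. By \eqref{tight}, the remaining part is at most $CX^2/R+o(X^2)$. This proves \eqref{goal}.
\end{proof}

\section{Analysis of the linearized system}\label{s4}

The scaling $\Psi_t(x)\mapsto\Delta^{-1/2}\Psi_{t/\Delta}(\Delta^{-1/2}x)$ replaces $\Lambda$ by $\Delta^{-1/2}\Lambda$. From now on we therefore take
\[
\Delta=1,\qquad \ka_1^2=2-\la,\qquad \ka_2^2=1-\la,
\]
and the condition $\Delta\ge\Delta_0$ becomes the condition that $\ga$ is small.

To an eigenvalue $\ga-c$ of $\Lambda$, with $0<c<\ga$, there corresponds the following system for $q(t)\in\C$ and $I(t),\vt(t)\in\R^2$:
\begin{equation}\label{lin}
\begin{gathered}
g=-c\,(q+\sQ\vt+\sJ I),\qquad h=g-\sE I,\\
q=\KK h+f_1,\qquad \dot I=2\sQ^tg+f_2,\qquad \dot\vt=2\sE^tq-2\ga\mu^{-2}\sE^th+f_3 .
\end{gathered}
\end{equation}
Here $\sE,\sQ,\sJ$ are evaluated along a given path $\theta(t)$. The ratio $\rho=c/\ga$ is not affected by the scaling.

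\begin{prop}[Linear estimate]\label{linear}
Let $\rho\in(0,1)$. There is $\la_0>0$, and for every $\la\in(0,\la_0)$ there is $\ga_0>0$, with the following property. If $0<\ga\le\ga_0$ and $c=\rho\ga$, there are $\delta_1,C>0$ such that every solution of \eqref{lin} on an interval $[0,T]$ on which $|\dot\theta-\ka^2|\le\delta_1$ satisfies
\[
\|(q,I,\vt)\|_{L^2(0,T)}\le C\big(|I(0)|+|\vt(0)|+\|(f_1,f_2,f_3)\|_{L^2(0,T)}\big).
\]
\end{prop}

We first consider $\theta=\ka^2t$, and we remove the common factor $e^{-i\la t}$ from $q,g,h$ and from $e_l,Q_l,J_l$. Then $e_1=\mu_1e^{2it}$, $e_2=\mu_2e^{it}$, and the coefficients are $2\pi$-periodic.

The system is only real-linear. We complexify it, so that a complex unknown and its conjugate become independent. Periodic functions carry the scalar product $\Pi\Re(\bar fg)$ and its Hermitian extension, where $\Pi$ is the mean over a period.

A \emph{Floquet solution} with exponent $\zeta$ is a solution on $\R$ of the homogeneous system which equals $e^{\zeta t}$ times a periodic, locally square integrable function. With $D=\partial_t+\zeta$, its periodic parts satisfy
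\begin{equation}\label{floq}
g=-c(\KK h+\sQ\vt+\sJ I),\quad h=g-\sE I,\quad DI=2\sQ^tg,\quad D\vt=\sM h,
\end{equation}
where $\sM=2\sE^t\KK-2\ga\mu^{-2}\sE^t$. Now $\KK$ multiplies the harmonic $e^{int}$ of $h$, and that of its conjugate, by
\[
-\big(\ga+\sqrt{n-\la-i\zeta}\big)^{-1}\qquad\text{and}\qquad-\big(\ga+\sqrt{-n-\la+i\zeta}\big)^{-1}
\]
respectively. The roots have positive real part for $\Re\zeta>0$, and are continued from there.

\begin{lem}[Floquet exponents]\label{nofloq}
If $\la$ is small in terms of $\rho$, and $\ga$ is small in terms of $\rho$ and $\la$, then \eqref{floq} has no nontrivial solution with $\Re\zeta\ge0$.
\end{lem}

\begin{proof}
We may assume that $|\Im\zeta|\le\frac12$ and $\ga\le\la\le\frac14$. Constants in $O(\cdot)$ are independent of $\la$ and $\ga$, while those in $O_\la(\cdot)$ may depend on $\la$.

Write $\KK=\KK^0+\KK^1$ with $\KK^0=\KK\Pi$. The part $\KK^1$ is $O(1)$ in the half-strip, and it is analytic and $O(1)$ for $|\zeta|<\frac14$. In the half-strip,
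\begin{equation}\label{K0}
\|\KK^0\|\le\ga^{-1},\qquad \|\KK^0\|\le\max_\pm|\la\pm i\zeta|^{-1/2}.
\end{equation}
Let
\[
A=1-2\sE D^{-1}\sQ^t,\qquad A^\sharp=1+2\sQ D^{-1}\sE^t .
\]
In $\Pi A$ and $A^\sharp\Pi$, the operator $D^{-1}$ acts only on the harmonics $\pm1,\pm2$. These two operators are therefore $O(1)$ in the half-strip, and analytic in $(\zeta,\la,\ga)$ near the origin. At $\zeta=0$ they are transposes of each other. By \eqref{A1}, both have norm $1$ at $\zeta=\la=\ga=0$.

\smallskip\noindent{\it Step 1: $|\zeta|\ge R\sqrt c$, with $R$ large.}
Since $\|D^{-1}\|\le|\zeta|^{-1}$, eliminating $I$, $h=Ag$ and $\vt$ from \eqref{floq} gives
\[
g=-c\,A^\sharp\Pi\,\KK^0\,\Pi A\,g+O(c+R^{-2})g .
\]
Choose $r>0$ such that $\rho\|A^\sharp\Pi\|\,\|\Pi A\|\le\frac12(1+\rho)$ when $|\zeta|,\la,\ga\le r$, and let $\la\le r/2$. By \eqref{K0}, the first operator on the right has norm at most $\frac12(1+\rho)$ if $|\zeta|\le r$, and it is $O(c)$ if $|\zeta|\ge r$. Fix $R$ large, depending only on $\rho$. For small $\ga$ we get $g=0$, and the solution is trivial.

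\smallskip\noindent{\it Step 2: reduction to a $2\times2$ matrix for $|\zeta|\le R\sqrt c$.}
For small $\ga$ this disc lies in $|\zeta|<\la/4$. On $|\zeta|<\la/2$ the operator $\KK^0$ is analytic and $O(\la^{-1/2})$. Put
\[
I_0=\Pi I,\qquad \vt_0=\Pi\vt,\qquad D_0^{-1}=D^{-1}(1-\Pi),\qquad A_0=1-2\sE D_0^{-1}\sQ^t ,
\]
where $D_0^{-1}$ is analytic at $\zeta=0$. Then
\[
I=I_0+2D_0^{-1}\sQ^tg,\qquad h=A_0g-\sE I_0,\qquad \vt=\vt_0+D_0^{-1}\sM h .
\]
The means of the last two equations in \eqref{floq} are
\begin{equation}\label{means}
\zeta I_0=2\Pi\sQ^tg,\qquad \zeta\vt_0=\Pi\sM A_0g+K(\zeta)I_0 .
\end{equation}
Here $K(\zeta)$ is the restriction of $-\Pi\sM\sE$ to constants. It is diagonal, with entries
\[
2\ga+\sum_\pm\frac{\mu_l^2}{\ga+\sqrt{\ka_l^2\pm i\zeta}} .
\]
In particular $K$ is even in $\zeta$, and $K(0)=2\diag(\ka_1,\ka_2)$.

We solve the second equation in \eqref{means} for $I_0$. Let $V$ be the restriction of $\sJ-(\KK+\sQ D_0^{-1}\sM)\sE$ to constants. The remaining equations become
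\[
g=-c(F\vt_0+Gg),\qquad \zeta^2K^{-1}\vt_0=F^\sharp g,
\]
where
\begin{gather*}
F=\sQ+\zeta VK^{-1},\qquad F^\sharp=2\Pi\sQ^t+\zeta K^{-1}\Pi\sM A_0,\\
G=(\KK+\sQ D_0^{-1}\sM)A_0+2\sJ D_0^{-1}\sQ^t-VK^{-1}\Pi\sM A_0 .
\end{gather*}
In $V$ and in $\Pi\sM$, the operator $\KK$ acts only on the harmonics of $e_1$ and $e_2$. Hence $F$, $F^\sharp$ and $G-A^\sharp\Pi\KK^0\Pi A$ are analytic and $O(1)$ in a disc around $\zeta=0$ that is independent of $\la$ and $\ga$.

For small $\ga$ the operator $1+cG$ is invertible. A nontrivial solution must then have $\vt_0\neq0$ and $Z(\zeta)\vt_0=0$, where
\begin{equation}\label{Z}
Z=\zeta^2K^{-1}+cF^\sharp(1+cG)^{-1}F=\zeta^2K^{-1}+cZ_1+c^2Z_2+O_\la(c^3),
\end{equation}
with $Z_1=F^\sharp F$ and $Z_2=-F^\sharp GF$. These matrices are real for real $\zeta$.

\smallskip\noindent{\it Step 3: the coefficients.}
Clearly $Z_1(0)=2W$, where $W_{ll'}=\Pi\Re(\bar Q_lQ_{l'})$. We claim that
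\begin{equation}\label{Z1}
Z_1'(0)=\big[K^{-1}\Pi\sM A_0\sQ+2\Pi\sQ^tVK^{-1}\big]_{\zeta=0}=0 .
\end{equation}
Call a periodic function \emph{even} if its Fourier coefficients are real, and \emph{odd} if they are imaginary. For real functions this is the usual parity. Products obey the usual rule, conjugation preserves parity, and at $\zeta=0$ the operator $D_0^{-1}$ reverses it. By \eqref{Qdef} and \eqref{Jdef}, the functions $e_l,J_l$ are even and the $Q_l$ are odd. At $\zeta=0$, the multiplier $\KK$ is real on the harmonics $1$ and $2$. Thus, for $y\in\R^2$, the function $A_0\sQ y$ is odd and $Vy$ is even. Both terms in \eqref{Z1} then reduce to means of real odd functions, and the claim follows.

Next, $\partial_\zeta\KK^0$ at $\zeta=0$ is multiplication by
\[
\frac1{2\sqrt\la\,(\ga-i\sqrt\la)^2}=-\frac{1+O(\sqrt\la)}{2\la^{3/2}} .
\]
The terms of $Z_2'(0)$ in which the derivative does not fall on $\KK^0$ are $O(\la^{-1/2})$. For a unit vector $y\in\R^2$ we get, using \eqref{A2},
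\begin{equation}\label{Z2}
\begin{aligned}
y\cdot Z_2'(0)y&=\la^{-3/2}\big(|\Pi A\sQ y|^2+O(\sqrt\la)\big)\\
&=\la^{-3/2}\big(\tfrac12(y_1-y_2)^2+O(\sqrt\la)\big).
\end{aligned}
\end{equation}

Finally, let $P_0(\xi)=\xi^2K(0)^{-1}+2W$. At $\la=\ga=0$ we have, by \eqref{A3},
\[
K(0)=\begin{pmatrix}2\sqrt2&0\\0&2\end{pmatrix},\qquad W=\begin{pmatrix}6&-4\\-4&3\end{pmatrix}.
\]
Since $W$ is positive definite and not diagonal, $\det P_0$ has four simple imaginary roots, with real unit null vectors $y$. These satisfy $y_1\ne y_2$, because $W(1,1)=(2,-1)$ is not a multiple of $K(0)^{-1}(1,1)$. All of this persists, with uniform bounds, for small $\la$ and $\ga$. We may assume that the roots lie in $|\xi|<R/2$.

\smallskip\noindent{\it Step 4: the roots.}
Put $\zeta=\sqrt c\,\xi$ with $|\xi|\le R$. By \eqref{Z}, \eqref{Z1} and the evenness of $K$,
\[
c^{-1}Z=P(\xi)+c^{3/2}\xi\big(Z_2'(0)+\tfrac16\xi^2Z_1'''(0)\big)+O_\la(c^2),
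\]
where $P=P_0+O_\la(c)$ is an even matrix polynomial with real coefficients.

For small $c$, each of $\det P$ and $\det Z$ has exactly four roots in the disc. They are simple and close to those of $\det P_0$. The roots $\xi_*$ of $\det P$ are imaginary, by the symmetry $\xi\mapsto-\bar\xi$. At a root of $\det P_0$, the adjugate of $P_0$ is a nonzero multiple of $yy^t$. Therefore the corresponding root of $\det Z$ is
\[
\xi=\xi_*-c^{3/2}\,\frac{y\cdot Z_2'(0)y+O(1)}{2\,y\cdot K(0)^{-1}y}+O_\la(c^2).
\]
By \eqref{Z2}, the real part of the numerator exceeds $1$ when $\la$ is small. Taking then $\ga$ small, we get $\Re\xi<0$ for all four roots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Add $I$ and $\vt$ to both sides of their differential equations, and invert $\partial_t+1$. Then $U=(q,I,\vt)$ satisfies a Volterra equation
\begin{equation}\label{volt}
U=k*\big(\mathcal A(\theta)U\big)+U_0 .
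\end{equation}
Here $k\in L^1(\R^+)$ is a matrix kernel, $\mathcal A$ is a smooth periodic matrix function, and $\|U_0\|_2$ is bounded by the right-hand side of the desired estimate. We must prove that $\|U\|_2\le C\|U_0\|_2$.

Suppose first that $\theta=\ka^2t$, and remove the factor $e^{-i\la t}$ as above. Identify $L^2(\R^+)$ with $\ell^2(\mathbb N,L^2(0,2\pi))$. The integral operator in \eqref{volt} becomes a convolution with a sequence $(\mathcal C_n)_{n\ge0}$ of compact operators, and $\sum\|\mathcal C_n\|<\infty$. The symbol $1-\sum_nw^n\mathcal C_n$ is holomorphic for $|w|<1$, continuous for $|w|\le1$, and Fredholm of index zero.

The symbol is invertible at $w=0$, because $\mathcal C_0$ is a Volterra operator. At $w=e^{-2\pi\zeta}$ its kernel consists of Floquet solutions, so it is invertible by Lemma \ref{nofloq}. Its inverse is thus bounded and holomorphic in the disc, and defines a bounded causal operator on $L^2(\R^+)$. This proves the estimate, with $C$ independent of $T$. By a time translation and a constant change of phase, it holds with the same $C$ for $\theta=\theta^0+\ka^2t$, for every $\theta^0$.

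In the general case choose $\varrho\in C_c^\infty(\R)$ with $\sum_n\varrho(t-n)^2=1$, and put $\varrho_n=\varrho(t/L-n)$. On the support of $\varrho_n$, the matrix $\mathcal A(\theta)$ differs by $O(\delta_1L)$ from $\mathcal A_n=\mathcal A(\theta^0_n+\ka^2t)$, for a suitable $\theta_n^0$. We have
\[
\varrho_nU=k*(\mathcal A_n\varrho_nU)+\varrho_nU_0+k*\big((\mathcal A-\mathcal A_n)\varrho_nU\big)+[\varrho_n,k*]\mathcal AU .
\]
Apply the estimate already proved and sum the squares over $n$. Using Minkowski's inequality for the commutators, we obtain
\[
\|U\|_2\le C\|U_0\|_2+C\Big(\delta_1L+\int_0^\infty|k(s)|\min(1,s/L)\,ds\Big)\|U\|_2 .
\]
It remains to take $L$ large and then $\delta_1$ small.
\end{proof}

\section{Stability of breathers}\label{s5}

We keep the normalization $\Delta=1$. By (V), the eigenvalues of $\Lambda$ are $\ga$ and $\ga(1-\rho_i)$, $i=2,\dots,N$, with $\rho_i\in(0,1)$. We choose $\la$ and then $\ga$ so that Proposition \ref{linear} applies to every $\rho_i$. From now on constants may depend on $\la$ and $\ga$, and the parameter $\ka$ of Theorem \ref{main} is denoted by $\ka^0$.

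\begin{proof}[Proof of Theorem \ref{main}]
Equation \eqref{nls} is invariant under $\Psi_t\mapsto\overline{\Psi}_{-t}$, and $\overline{B}_{\ka,\theta}=B_{\ka,-\theta}$. It is therefore enough to consider $t\ge0$. We assume first that $\Psi_0\in\mathcal D(H)$.

\smallskip\noindent{\it Step 1: the modulated equations.}
While $\Psi_t$ is near $\TT_{\ka^0}$, let $\ka(t)$ be given by Lemma \ref{modul}. Let $(v^j,I^j,\theta^j)$ be the coordinates of $\psi_j(t)$ relative to $\ka(t)$, and define $q^j,h^j,g^j$ as in Proposition \ref{vertex}. We choose continuous determinations of the angles, close to each other, and put
\[
\theta=\frac1N\sum_j\theta^j,\qquad \vt^j=\theta^j-\theta,\qquad \XX=\sum_j\big(|q^j|+|I^j|+|\vt^j|\big).
\]
Let $\delta>0$ be a small constant, to be fixed below, and let $\ve_0$ be small in terms of $\delta$. Consider an interval $[0,T]$ on which
\begin{equation}\label{boot}
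\dist_{H^1}(\Psi_t,\TT_{\ka^0})\le\delta,\qquad X:=\|\XX\|_{L^2(0,T)}\le\delta .
\end{equation}
By the smoothness of the coordinates, $|\ka-\ka^0|+\XX+\sum_j\|v^j\|_{H^1}$ is $O(\delta)$ on $[0,T]$, and $O(\ve)$ at $t=0$.

The vertex condition says that $(g^j)_j=(\Lambda-\ga)\Psi_t(0)$. The matrix $\Lambda-\ga$ annihilates constant vectors. Hence \eqref{v1} gives
\begin{equation}\label{gj}
g^j=\sum_{j'}(\Lambda-\ga)_{jj'}\big(q^{j'}+\sQ\vt^{j'}+\sJ I^{j'}\big)+O(\XX^2),\qquad \sum_jg^j=0,
\end{equation}
with coefficients evaluated at the mean phase $\theta$. In particular $g^j$ and $h^j$ are $O(\XX)$.

Because $\ka$ depends on time, equations \eqref{v3} and \eqref{v4} acquire the terms $\partial_\ka I^j\dot\ka$ and $\partial_\ka\theta^j\dot\ka$. Sum the first of these equations over $j$. Since $\sum_jI^j=0$ and $\sum_jg^j=0$, the linear terms cancel. The matrix $\sum_j\partial_\ka I^j$ is invertible by the proof of Lemma \ref{modul}. Hence
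\begin{equation}\label{kdot}
|\dot\ka|\le C\XX^2,\qquad |\dot\theta-\ka^2|+|\dot I^j|+|\dot\vt^j|\le C\XX .
\end{equation}

Likewise, $v^j$ solves \eqref{forced} with $f=i\partial_\ka v^j\dot\ka$, so that $\ve_{v^j}\le C(\ve+X^2)$. If $\delta$ is small in terms of $\eta$, Proposition \ref{rad} yields
\begin{equation}\label{qj}
\|q^j-\KK h^j\|_{L^2(0,T)}\le C\eta X+C_\eta(\ve+\delta X).
\end{equation}

\smallskip\noindent{\it Step 2: orbital stability.}
We replace $\ka(t)$ by $\ka^0$ in $\sE,\sQ,\sJ,\mu$, at the cost of errors $O(\delta\XX)$. Then we expand the vectors $(q^j)_j$, $(I^j)_j$, $(\vt^j)_j$ in a real orthonormal basis of eigenvectors of $\Lambda$.

In the direction $(1,\dots,1)$, the components of $I$, $\vt$ and $g$ vanish. The component of $h$ is $O(\delta\XX)$ by \eqref{v2}, so that of $q$ is controlled by \eqref{qj}.

In the $i$-th direction, $i\ge2$, equations \eqref{v2}--\eqref{v4}, \eqref{gj} and \eqref{qj} form the system \eqref{lin} with $c=\rho_i\ga$. The sources are bounded in $L^2$ by the right-hand side of \eqref{qj}, and $|\dot\theta-(\ka^0)^2|\le C\delta$. Proposition \ref{linear} applies, and altogether
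\[
X\le C\eta X+C_\eta(\ve+\delta X).
\]
We fix $\eta$ small and then $\delta$ small, and obtain $X\le C\ve$.

Now \eqref{kdot} gives $\int_0^T|\dot\ka|\,dt\le C\ve^2$. Integrating the derivatives of $|I^j|^2$ and $|\vt^j|^2$ gives $|I^j|+|\vt^j|\le C\ve$. By \eqref{mass}, $\|v^j\|\le C\ve$. With $B=B_{\ka^0,\theta(t)}$ and $\Xi=\Psi_t-B$, estimate \eqref{inverse} then yields $\|\Xi\|\le C\ve$.

The energy is constant on $\TT_{\ka^0}$, which is a single orbit of the time flow and of the gauge group. Since $B\in\mathcal D(H)$ and $\Lambda>0$,
\[
C\ve\ge E[\Psi_t]-E[B]\ge\|\Xi'\|^2+2\Re(HB,\Xi)-\big(\|\Psi_t\|_{L^4}^4-\|B\|_{L^4}^4\big)\ge\|\Xi'\|^2-C\|\Xi\| .
\]
Thus $\|\Xi\|_{H^1}\le C\sqrt\ve$. For small $\ve_0$, both bounds in \eqref{boot} hold with $\delta/2$ in place of $\delta$. By continuity they hold for all $T$, and \eqref{orb} follows. Taking \eqref{vir} and \eqref{inverse} into account, we also have, for every $R<\infty$,
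\begin{equation}\label{integ}
\int_0^\infty\Big(|\dot\ka|+\XX^2+\sum_j\|\psi_j(t)-b_{\ka(t),\theta(t)}\|_{L^2(0,R)}^2\Big)dt\le C_R .
\end{equation}

\smallskip\noindent{\it Step 3: general data and convergence.}
The domain $\mathcal D(H)$ is dense in $H^1(\GG)$. By Proposition \ref{vertex} and the vertex condition, $\dot\ka$ and $\dot\theta$ are continuous functions of $\Psi_t\in H^1(\GG)$. Continuous dependence on the data therefore shows that, for every $\Psi_0$ as in the theorem, $\ka$ and $\theta$ are $C^1$ and satisfy their bounds in \eqref{kdot}, and that \eqref{orb} and \eqref{integ} hold.

By \eqref{integ}, $\ka(t)$ has a limit $\ka^+$, and by Step 2, $|\ka^+-\ka^0|\le C\ve$. The solution is bounded in $H^1(\GG)$, and its time derivative is bounded in the dual space. It is therefore uniformly continuous with values in $L^2\cap L^\infty$. So the last two terms of the integrand in \eqref{integ} are uniformly continuous in $t$, and they tend to zero. This gives $\dot\theta\to(\ka^+)^2$ and local convergence in $L^2$. The $H^1$ bound upgrades the latter to \eqref{asym}.
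\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Take the neighborhood of $\TT_{\ka^0}$ given by Theorem \ref{main}. Since $\dot\theta_1-\dot\theta_2$ has a positive limit, \eqref{asym} and \eqref{trace} give
\[
\liminf_{t\to+\infty}|\psi_j(0,t)|=\mu_1^+-\mu_2^+,\qquad \limsup_{t\to+\infty}|\psi_j(0,t)|=\mu_1^++\mu_2^+,
\]
where $\mu_l^+$ corresponds to $\ka^+$. For small $\la$, $\ga$ and $\ve_0$, the ratio of these two numbers is close to $(\sqrt2+1)^2>5$.

If $t_n\to+\infty$, then along a subsequence $\theta(t_n)\to\theta^0$ modulo $2\pi$. Hence $\Psi_{t_n+t}$ converges locally to $B_{\ka^+,\theta^0+(\ka^+)^2t}$, whose modulus is not constant in time.
\end{proof}

\begin{remark}\label{destroy}
If the edges are decoupled, that is if $\Lambda=\ga\,\mathrm{Id}$, the torus $\TT_{\ka^0}$ belongs to a $4N$-dimensional family of quasi-periodic solutions, with an independent breather on each edge. Under {\rm(V)}, a solution starting near $\TT_{\ka^0}$ and such that $\Psi_{t_n}\to\Psi_0$ for some $t_n\to+\infty$ must lie on $\TT_{\ka^+}$, by \eqref{asym}. Thus only the four-dimensional synchronized family survives the coupling, and it attracts a whole neighborhood in the sense of \eqref{asym}.
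\end{remark}

\appendix

\section{Explicit identities}\label{app}

Here we evaluate the quantities of Section \ref{s4} at $\zeta=\la=\ga=0$. With $\omega=e^{it}$,
\[
e_1=\sqrt2\,\omega^2,\qquad e_2=\omega,\qquad Q_1=\frac{i\sqrt2\,\omega^2}{(\sqrt2-\omega)^2},\qquad Q_2=\frac{-i\omega^3}{(\sqrt2-\omega)^2}.
\]
Let $n_1=2$ and $n_2=1$. An integration by parts gives
\[
\Pi Ag=\Pi\Big[g+\sum_l\frac{e_l}{in_l}\big(\bar Q_lg+Q_l\bar g\big)\Big].
\]
The coefficient of $\bar g$ is $(\frac12|e_1|^2-|e_2|^2)/\bar d^{\,2}=0$. The coefficient of $g$ is
\[
1-\frac{e_1^2}{2d^2}+\frac{e_2^2}{d^2}=\frac{(e_1-2e_2)^2}{2d^2}.
\]
Therefore
\begin{equation}\label{A1}
\Pi Ag=\Pi(\beta g),\qquad \beta=\Big(\frac{\sqrt2-\omega}{\sqrt2\,\omega-1}\Big)^2,\qquad |\beta|=1 .
\end{equation}

Since $\omega^2(\sqrt2\,\omega-1)^{-2}=\frac12(1+\sqrt2\,\omega^{-1}+\cdots)$, we have $\Pi(\beta Q_1)=i/\sqrt2$ and $\Pi(\beta Q_2)=-i/\sqrt2$. That is,
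\begin{equation}\label{A2}
\Pi A\sQ y=\frac i{\sqrt2}(y_1-y_2),\qquad y\in\R^2 .
\end{equation}

Finally, $|\sqrt2-\omega|^2=3-2\sqrt2\cos t$, and
\[
\Pi\frac1{(3-2\sqrt2\cos t)^2}=3,\qquad \Pi\frac{\cos t}{(3-2\sqrt2\cos t)^2}=2\sqrt2 .
\]
It follows that
\begin{equation}\label{A3}
\Pi|Q_1|^2=6,\qquad \Pi|Q_2|^2=3,\qquad \Pi\Re(\bar Q_1Q_2)=-4 .
\end{equation}

\end{document}
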